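# Proximity gaps for algebraic geometry codes by determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Xing, Yuan and Zhu proved that one-point algebraic geometry codes have correlated agreement up to half the designed distance, and mutual correlated agreement up to the Johnson radius. We give short proofs of both theorems, with bounds at least as good as theirs, by comparing the zeros and poles of determinants. The proofs use no Riemann–Roch theorem, auxiliary divisor, Hensel lifting or treatment of inseparability. The only fact needed about the curve is that a nonzero function has no more zeros than poles. A small variation improves the number of exceptional parameters at distance $\eta$ from the Johnson radius from $O(\ell n/\eta^3)$ to $O(\ell n/\eta^2+\ell/\eta^3)$.

## 1. Introduction

### 1.1 Setting

Let $K$ be the function field of a smooth projective geometrically irreducible curve over $\mathbb F_q$, with distinct rational points $P_\infty,P_1,\dots,P_n$. Write $\operatorname{ord}_i$ for the order of vanishing at $P_i$. Let $L_k$ be the space of functions with no pole outside $P_\infty$ and pole order at most $k$ there. It contains the constants, and $L_jL_k\subseteq L_{j+k}$.

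Fix $1\le m<n$, and put $d=n-m$ and $\rho=m/n$. The code consists of the words $(f(P_1),\dots,f(P_n))$ with $f\in L_m$. Reed–Solomon codes are the case of the projective line.

Fix $\ell\ge1$ and a received curve $r=(r_1,\dots,r_n)$, where each $r_i\in\mathbb F_q[Z]$ has degree at most $\ell$. A *code curve* is a polynomial $v\in L_m[Z]$ of degree at most $\ell$. It *matches* $r$ at $i$ if evaluating its coefficients at $P_i$ gives $r_i$. Let $\delta(v)$ be the number of coordinates at which it does not match.

Consider a set $S\subseteq\mathbb F_q$ of parameters, with a function $f_z\in L_m$ chosen for each $z\in S$. We say that $z$ *agrees* at $i$ if $f_z(P_i)=r_i(z)$, and *errs* at $i$ otherwise. For an integer $e\ge0$, we call $S$ an *$e$-family* if each $z\in S$ errs at no more than $e$ coordinates. The family is

- *aligned* if some code curve $v$ has $f_z=v(z)$ for all $z\in S$;
- *bad* if, for each $z\in S$, no code curve matches $r$ at all the coordinates where $z$ agrees.

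The code has *correlated agreement* (CA) at radius $e$, with slack $\varepsilon$ and soundness $\sigma$, if every $r$ that has an $e$-family of size greater than $\sigma q$ has a code curve with $\delta(v)\le(1+\varepsilon)e$. It has *mutual correlated agreement* (MCA) at radius $e$ with soundness $\sigma$ if, for every $r$, every bad $e$-family has size at most $\sigma q$.

These definitions are equivalent to those of [LXYZ]. For MCA, note that a bad agreement set stays bad when it is enlarged to the full agreement set.

### 1.2 Previous results

Li, Xing, Yuan and Zhu [LXYZ, Theorems 1.1 and 1.4] proved two main theorems, for curves of genus $\mathfrak g$ with $m\ge2\mathfrak g-1$.

**(I)** If $2e<d$, the code has CA with slack $\varepsilon\in(0,1)$ and
$$\sigma q=O\Big(\max\Big\{\frac{\ell}{\varepsilon},\frac{\ell(\ell+1)n}{d-2e}\Big\}\Big),$$
and CA without slack with $\sigma q=\max\{\ell(e+1),\ \ell(\ell+1)n/(d-2e)\}$.

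**(II)** If $e\le(1-\sqrt\rho-\eta)n$ with $\eta>0$, the code has MCA with $\sigma q=O_\rho(\ell n/\eta^3)$.

For Reed–Solomon codes, CA in both ranges is due to Ben-Sasson, Carmon, Ishai, Kopparty and Saraf [BCIKS]. Ben-Sasson, Carmon, Haböck, Kopparty and Saraf [BCHKS] obtained bounds independent of $n$ in the first range (with slack) and linear in $n$ in the second. For MCA see also [Hab]. The order $\ell n/\eta^3$ is due to Dao, Kominers and Thaler [DKT]. Results up to capacity [Jer, HKS] concern Reed–Solomon codes in large characteristic and do not imply (I) or (II).

The Reed–Solomon proofs of (I) combine Berlekamp–Welch interpolation with the Polishchuk–Spielman lemma [PS]. The proof in [LXYZ] replaces that lemma by an incidence count. To avoid a loss in the genus, it uses Riemann–Roch to construct an auxiliary divisor over an extension field.

The proofs of (II) that we know, even for Reed–Solomon codes, factor an interpolating polynomial, remove inseparability, and Hensel-lift a root while bounding the degrees of its coefficients. The recent paper [CWYZ] also follows this route. For algebraic geometry codes, one must then recover the values of a function from a truncated power series.

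### 1.3 What is new

**Theorem 1.** If $2e<d$, every $e$-family with more than $\ell n/(d-2e)$ elements is aligned.

**Corollary 2.** If $2e<d$, the code has CA with slack $\varepsilon>0$ and
$$\sigma q=\max\{\ell+\ell/\varepsilon,\ \ell n/(d-2e)\}.$$
It has MCA, and CA without slack, with $\sigma q=\max\{\ell(e+1),\ \ell n/(d-2e)\}$.

**Theorem 3.** Suppose $\alpha:=1-e/n\ge\sqrt\rho+\eta$ with $\eta>0$. Put
$$B=\Big\lfloor\frac{2(\alpha-\rho)}{\alpha^2-\rho}\Big\rfloor,\qquad s=\lfloor\alpha(B+1)\rfloor .$$
Every bad $e$-family $S$ satisfies
$$|S|\le\frac{12\,\ell msB^2}{\alpha-\rho}+\ell B(e+1)\le\frac{144\,\ell m}{(1-\sqrt\rho)\eta^3}+\frac{2\ell n}{\eta}.$$

Corollary 2 gives (I) without the factor $\ell+1$, and Theorem 3 gives (II). Neither needs a hypothesis on the genus. Section 6 checks that the explicit finite-length bounds of [LXYZ] follow too. The counterexamples in [LXYZ] are independent of these theorems, and we do not revisit them.

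Our main contribution is the proofs, in Sections 2–4. They rest on two changes.

1. We interpolate through the points $(f_z,z)$ over the field $K$, by showing that certain minors have too many zeros. No dimension of a Riemann–Roch space is needed, so there is no genus loss to repair.
2. A rank computation (Lemma 7) shows that, among the parameters on one irreducible factor of the interpolant, every coordinate is nearly unanimous: almost all agree or almost all err. This replaces the entire root-lifting argument and reduces (II) to Theorem 1.

Section 5, which is not needed for the results above, gets a better exponent from the same argument.

**Theorem 4.** Under the hypotheses of Theorem 3,
$$|S|\le \frac{412\,\ell}{\eta^2}\Big(n+\frac1{\eta\sqrt\rho}\Big).$$

**Sources of ideas.** Lemma 5 is a standard count [BCHKS, GG, LXYZ]. Lemma 6 is a function-field form of the determinant method of Bombieri–Pila [BP] and Heath-Brown [HB]. It takes the place of Guruswami–Sudan interpolation [GS] with small $Z$-degree [BCHKS]. Factoring the interpolant follows [BCIKS], and counting errors as roots of an error locator in $Z$ follows [LXYZ]. That a drop in rank forces a multiple zero of a determinant is used in [PS]. Lemma 7 is related to Runge's method and to the decay of singular values of matrices of low displacement rank [BT].

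## 2. Tools

Besides linear algebra and unique factorization in $K[Y,Z]$, we use two textbook facts.

**(Z)** A nonzero $f\in L_k$ satisfies $\sum_i\operatorname{ord}_if\le k$ [Sti, Theorem 1.4.11].

**(R)** Let $H\in K[Y,Z]$ be irreducible, and let $F\ne0$ have smaller $Y$-degree. Then the common zeros of $F$ and $H$ have at most $\deg_YH\deg_ZF+\deg_YF\deg_ZH$ distinct $Z$-coordinates. Indeed, these coordinates are roots of the nonzero polynomial $\operatorname{Res}_Y(F,H)$, whose degree obeys that bound.

**Lemma 5.** Let $S$ be an $e$-family of size $N>\ell$, aligned by $v$. Then
$$\delta(v)\le\frac{Ne}{N-\ell}=e+\frac{\ell e}{N-\ell}.$$
If $S$ is bad, then $N\le\ell(e+1)$.

*Proof.* At a coordinate where $v$ does not match $r$, at most $\ell$ parameters agree. Counting errors gives $\delta(v)(N-\ell)\le Ne$. If $S$ is bad, every parameter agrees at some such coordinate. Hence $N\le\ell\delta(v)\le\ell Ne/(N-\ell)$. ∎

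Give the monomial $Y^jZ^k$ *weight* $\ell j+k$. The weight of a nonzero polynomial is the largest weight of its monomials, and weights add under multiplication. Let $V(b,T)$ be the $K$-span of the monomials with $j<b$ and weight less than $T$. We say that $Q\in K[Y,Z]$ *vanishes on* $U\subseteq S$ if $Q(f_z,z)=0$ for all $z\in U$.

For $U\subseteq S$ of size $\dim V(b,T)$, put
$$\Delta_U=\det\big(f_z^{\,j}z^k\big),$$
with rows indexed by $z\in U$ and columns by the monomials of $V(b,T)$. Then $\Delta_U=0$ exactly when a nonzero element of $V(b,T)$ vanishes on $U$. If no $U$ has $\Delta_U\neq0$, the evaluation matrix on all of $S$ has dependent columns, so a nonzero element of $V(b,T)$ vanishes on $S$.

Let $w_i(U)$ be the number of parameters in $U$ that err at $i$.

**Lemma 6.** With sums taken over the monomials $Y^jZ^k$ of $V(b,T)$, we have $\Delta_U\in L_{m\sum j}$. For every coordinate $i$ and every integer $s\ge0$,
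$$\operatorname{ord}_i\Delta_U\ \ge\ \Big(\sum\min(j,s)\Big)-s\,w_i(U).\tag{1}$$

*Proof.* The entries of column $(j,k)$ lie in $L_{mj}$, which gives the first claim.

The substitution $Y\mapsto Y-r_i(Z)$ acts on $V(b,T)$ by a unitriangular matrix. So $\Delta_U=\det\big((f_z-r_i(z))^jz^k\big)$. An entry of column $(j,k)$ now has order at least $\min(j,s)$ if its row agrees at $i$. If its row errs, it has order at least $0\ge\min(j,s)-s$. Thus every term in the expansion of the determinant satisfies (1). ∎

## 3. Half the designed distance

*Proof of Theorem 1.* The space $V(2,t+\ell)$ consists of the polynomials $A(Z)Y-C(Z)$ with $\deg A<t$ and $\deg C<t+\ell$. It has dimension $2t+\ell$. Lemma 6 gives $\Delta_U\in L_{tm}$. Taking the better of $s=0$ and $s=1$, it also gives $\operatorname{ord}_i\Delta_U\ge t-\min(t,w_i(U))$. By (Z),
$$\Delta_U\ne0\quad\Longrightarrow\quad td\le\sum_i\min\big(t,w_i(U)\big).\tag{2}$$
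Put $\kappa=\ell/(d-2e)$ and $\tau=\lfloor\kappa e\rfloor$. We are given $|S|>\kappa n$. Note that $\kappa(n-e)\ge\kappa(d-e)=\kappa e+\ell$.

**Step 1: most of the $f_z$ are values of one rational function.** The sum in (2) is at most $(2t+\ell)e$, so $\Delta_U\ne0$ forces $t\le\kappa e$. Taking $t=\tau+1$, we find a nonzero $Q$ that vanishes on $S$, with $Y$-degree at most $1$ and weight at most $\tau+\ell$. It involves $Y$, because $|S|>\tau+\ell$.

Write $Q=G\cdot(AY-C)$ with $G,A,C\in K[Z]$ and $A,C$ coprime. From now on, define $t\ge0$ so that $AY-C$ has weight $t+\ell$. Then $\deg G\le\tau-t$. Removing the roots of $G$ from $S$ leaves a set $S'$ on which $AY-C$ vanishes. Its size $N$ satisfies
$$N-t\ \ge\ |S|-\tau\ >\ \kappa(n-e)\ \ge\ \kappa e+\ell\ \ge\ t+\ell.\tag{3}$$

**Step 2: $t=0$.** Suppose that $t\ge1$.

*Every $U\subseteq S'$ of size $2t+\ell$ has $\Delta_U\ne0$.* Suppose $A'Y-C'\in V(2,t+\ell)$ vanishes on $U$. Then $AC'-A'C$ has $2t+\ell$ roots and smaller degree, so it is zero. By coprimality, $A'Y-C'$ is a multiple of $AY-C$. Comparing weights shows that it is zero.

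*At each coordinate $i$, either at most $t$ elements of $S'$ err, or at most $t+\ell$ agree.* Scale $(A,C)$ by an element of $K^\times$ so that all coefficients are regular at $P_i$ and not all vanish there. Evaluating at $P_i$ gives $(\bar A,\bar C)\ne(0,0)$ with $\bar A(z)f_z(P_i)=\bar C(z)$ on $S'$. If $\bar C=\bar Ar_i$, then $\bar A\ne0$, and every erring $z$ is a root of $\bar A$. Otherwise every agreeing $z$ is a root of the nonzero polynomial $\bar Ar_i-\bar C$.

Let $x_i=w_i(S')/N$, so that $\sum_ix_i\le e$. By (3), $S'$ has subsets of size $2t+\ell$. Averaging (2) over them and dividing by $t$ gives
$$d\le\sum_i\min\big(1,\ 2x_i+\ell x_i/t\big).$$
Put $\theta=\ell/(N-t)<1$. We claim that the $i$-th summand is at most $2x_i+\theta(1-x_i)$. If at most $t$ parameters err, this follows from $x_i/t\le1/N\le(1-x_i)/(N-t)$. If at most $t+\ell$ agree, then (3) gives
$$(1-\theta)(1-x_i)\le\frac{N-t-\ell}{N-t}\cdot\frac{t+\ell}{N}\le\frac{N-t-\ell}{N}\le x_i,$$
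which rearranges to $1\le2x_i+\theta(1-x_i)$.

Summing over $i$ gives $d\le2e+\theta(n-e)$. This says $N-t\le\kappa(n-e)$, contradicting (3).

**Step 3: all of $S$ is aligned.** Since $t=0$, the quotient $v=C/A$ is a polynomial of degree at most $\ell$, and $v(z)=f_z$ on $S'$. By Lagrange interpolation its coefficients lie in $L_m$. By (3) we have $N-\ell>\kappa e$, so Lemma 5 gives $\delta(v)<e+(d-2e)=d-e$.

For any $z\in S$, the function $f_z-v(z)\in L_m$ therefore vanishes at $n-e-\delta(v)>m$ or more points. It is zero by (Z). ∎

*Proof of Corollary 2.* A family whose size $N$ exceeds the stated bound is aligned by Theorem 1, so Lemma 5 applies. If $N>\ell+\ell/\varepsilon$, it gives $\delta(v)\le(1+\varepsilon)e$. If $N>\ell(e+1)$, it gives $\delta(v)<e+1$ and shows that the family is not bad. ∎

## 4. The Johnson radius

Throughout Sections 4 and 5, $\alpha=1-e/n>\sqrt\rho$, and $h=d-e=(\alpha-\rho)n$ is a positive integer.

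### 4.1 Every coordinate is nearly unanimous

**Lemma 7.** Let $H\in K[Y,Z]$ be irreducible, of weight $a$ and $Y$-degree $b\ge1$, and suppose that it vanishes on $S$. At each coordinate $i$, either at most $5mab$ parameters agree, or at most $5mab$ parameters err.

*Proof.* Subtract $r_i(z)$ from every $f_z$, subtract $r_i$ from every component of $r$, and replace $H$ by $H(Y+r_i(Z),Z)$. This preserves the hypotheses, the numbers $a,b$, and all agreements. Now $z$ agrees at $i$ exactly when $f_z(P_i)=0$. Suppose that more than $5mab$ parameters agree and more than $5mab$ err.

Let $W(j,k)$ be the space of polynomials over $K$ with $\deg_Y<j$ and $\deg_Z<k$. Put
$$T=4ma,\qquad J=2mb,\qquad M=\dim W(b,T)=bT=2aJ.$$
By (R), a nonzero element of $W(b,T)$ vanishes at no more than $b(T-1)+a(b-1)<5mab$ parameters. So we can choose $M$ agreeing parameters on which the monomials of $W(b,T)$ have a nonsingular evaluation matrix $E$. Likewise, choose $M$ erring parameters with nonsingular evaluation matrix $E'$.

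Let $D$ and $D'$ be the diagonal matrices with entries $f_z^{\,J}$ on these two sets. Consider the $2M\times2M$ matrices
$$\Phi=\begin{pmatrix}E&DE\\E'&D'E'\end{pmatrix},\qquad \Psi=\begin{pmatrix}E&0\\E'&D'E'\end{pmatrix}.$$

Every column of $\Phi$ is the evaluation vector of an element of $W(b+J,T)$. Evaluation kills the subspace $H\cdot W(J,T-a)$. Hence
$$\operatorname{rank}\Phi\le(b+J)T-J(T-a)=M+aJ.$$

Write $\Psi=\Phi+(\Psi-\Phi)$, and expand $\det\Psi$ by multilinearity in the columns. By the rank bound, every nonzero term takes at least $M-aJ$ columns from $\Psi-\Phi$. The entries of $\Psi-\Phi$ have order at least $J$ at $P_i$, and those of $\Phi$ are regular there. So $\operatorname{ord}_i\det\Psi\ge J(M-aJ)$.

On the other hand, $\det\Psi=\det E\,\det E'\,\det D'$, and $\det D'$ does not vanish at $P_i$. Therefore
$$J(M-aJ)\ \le\ \operatorname{ord}_i\det E+\operatorname{ord}_i\det E'.\tag{4}$$

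The left side equals $mbM$. Both determinants are nonzero elements of $L_{mM(b-1)/2}$, so by (Z) the right side is at most $m(b-1)M$. This is a contradiction. ∎

### 4.2 Reduction to Theorem 1

**Lemma 8.** Let $S$ be a bad $e$-family. Suppose that at each coordinate either at most $\beta$ parameters agree or at most $\beta$ err. Then
$$|S|\le\frac{2(\beta+\ell)}{\alpha-\rho}+\ell(e+1).$$

*Proof.* Let $I$ be the set of coordinates at which at most $\beta$ parameters err. Let $x_z$ count the errors of $z$ inside $I$, and let $y_z$ count its agreements outside $I$. Then $\sum_z(x_z+y_z)\le n\beta$. So the set $S'=\{z\in S:x_z+y_z\le h/2\}$ omits at most $2n\beta/h$ parameters. We may assume that it is nonempty.

Each $z$ has $|I|-x_z+y_z\ge n-e=m+h$ agreements. For $z\in S'$ this gives
$$|I|-m-2x_z\ \ge\ h-x_z-y_z\ \ge\ h/2.$$
Apply Theorem 1 to $S'$, using only the points $P_i$ with $i\in I$ and the radius $\max_{z\in S'}x_z$. Either $|S'|\le2\ell n/h$, or $S'$ is aligned. In the second case, Lemma 5 on all $n$ coordinates gives $|S'|\le\ell(e+1)$. Since $n/h=1/(\alpha-\rho)$, the bound follows in both cases. ∎

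### 4.3 Interpolation

**Lemma 9.** With $B$ and $s$ as in Theorem 3, every $e$-family has a nonzero $Q\in K[Y,Z]$ vanishing on it, of $Y$-degree at most $B$ and weight less than $\ell sB$.

*Proof.* First take any integers $b\ge1$ and $T>\ell(b-1)$, and apply Lemma 6 with $s=\lfloor\alpha b\rfloor$. Let $\Gamma_U$ be the sum over $i$ of the right sides of (1), minus the pole bound $m\sum j$. By (Z), $\Gamma_U>0$ forces $\Delta_U=0$.

There are $T-\ell j$ monomials of $Y$-degree $j$, and $\sum_iw_i(U)\le e|U|$. Hence
$$\Gamma_U\ge n\sum_{j=0}^{b-1}(T-\ell j)\,\phi(j),\qquad\text{where }\ \phi(j)=\min(j,s)-(1-\alpha)s-\rho j.$$
Since $0\le\alpha b-s<1$, we have
$$2\sum_{j=0}^{b-1}\phi(j)=s(2\alpha b-s-1)-\rho b(b-1)\ \ge\ \alpha b(\alpha b-1)-\rho b(b-1).$$
Also $\phi(j)\le\phi(s)=(\alpha-\rho)s$, so $2\sum_jj\phi(j)\le(\alpha-\rho)sb(b-1)$. Together these give
$$\Gamma_U\ \ge\ \frac{nb}{2}\Big[(\alpha^2-\rho)\,bT-(\alpha-\rho)\big(T+\ell s(b-1)\big)\Big].\tag{5}$$

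Now take $b=B+1$ and $T=\ell sB$. We have $B\ge2$, and $s\ge2$ because $\alpha b>2\alpha(\alpha-\rho)/(\alpha^2-\rho)\ge2$. So $T>\ell(b-1)$, as required. The bracket in (5) equals $T\big[(\alpha^2-\rho)b-2(\alpha-\rho)\big]$, which is positive. Hence no $\Delta_U$ is nonzero, and $Q$ exists. ∎

### 4.4 Proof of Theorem 3

Factor the polynomial $Q$ of Lemma 9 into irreducibles. Assign each $z\in S$ to a factor that vanishes at $(f_z,z)$.

Consider a factor of weight $a$ and $Y$-degree $b$. If $b=0$, it receives at most $a$ parameters. If $b\ge1$, then $a\ge\ell$, and by Lemmas 7 and 8 it receives at most
$$\frac{2(5mab+\ell)}{\alpha-\rho}+\ell(e+1)\ \le\ \frac{12\,mBa}{\alpha-\rho}+\ell(e+1)$$
parameters. The weights sum to less than $\ell sB$, and at most $B$ factors have $b\ge1$. Adding gives the first bound of the theorem.

The second bound follows from $B\le2/\eta$, $s\le3\alpha/\eta$ and $\alpha-\rho\ge\alpha(1-\sqrt\rho)$. ∎

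This completes the proofs of (I) and (II).

## 5. A better exponent

In Lemma 7 we allowed all the zeros of $\det E$ to lie at $P_i$. Lemma 6 shows that most of them are already accounted for at the other coordinates. Using this saves a factor $1/\eta$.

*Proof of Theorem 4.* We show that, for an $e$-family, Lemma 7 holds with $5mab$ replaced by
$$\beta=\ell b^3+33a(h+b).$$
Repeat its proof with $V(b,T)$ in place of $W(b,T)$, and with
$$J=8(h+b),\qquad T=\ell b^2+\lceil4aJ/b\rceil,\qquad M=\dim V(b,T)=bT-\ell\tbinom b2>\tfrac12bT.$$

The bound from (R) is $b(T-1)+a(b-1)\le\beta$, so $E$ and $E'$ exist as before. The columns of $\Phi$ are evaluations of elements of $V(b+J,T+\ell J)$, and evaluation kills the subspace $H\cdot V(J,T+\ell J-a)$. Since $T\ge a$, this subspace has codimension $M+aJ$. Thus (4) still holds. As $aJ\le bT/4$, its left side exceeds $JbT/4=2(h+b)bT$.

Each of $\det E$ and $\det E'$ is now a nonzero minor $\Delta_U$. Apply (1), with multiplicity $\lfloor\alpha b\rfloor$, at all coordinates other than $i$. By (Z), $\operatorname{ord}_i\Delta_U$ is at most the right side of (1) at $i$, minus $\Gamma_U$. That right side is at most $b^2T$. Since $\alpha^2>\rho$ and $T\ge\ell b^2$, inequality (5) gives $-\Gamma_U\le hbT$. So the right side of (4) is at most $2(h+b)bT$, a contradiction.

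By Lemma 8, a factor with $b\ge1$ now receives at most
$$66\,an+\frac{66\,aB+4\ell b^3}{\alpha-\rho}+\ell n$$
parameters. Sum as in Section 4.4, using $\sum a\le\ell B(B+1)\le\frac32\ell B^2$ and $\sum b\le B$. This gives
$$|S|\le103\,\ell B^2\Big(n+\frac{B}{\alpha-\rho}\Big).$$
Finally, $B\le2/\eta$ and $B/(\alpha-\rho)\le2/(\alpha^2-\rho)\le1/(\eta\sqrt\rho)$. ∎

## 6. The explicit bounds of Li, Xing, Yuan and Zhu

**Half the designed distance.** Let $\kappa$ and $\tau$ be as in Section 3. With its best choice of parameters, [LXYZ, Theorem 3.1] says that an $e$-family of size
$$N>\max\{\ell,\ (\ell+1)n\tau/(e+1)\}$$
yields a code curve with $\delta(v)\le Ne/(N-\ell)$. By Lemma 5, it suffices to show that such a family is aligned.

If $\tau=0$, then $(\ell+2)e<d$, so any $\ell+2$ parameters agree at more than $m$ common coordinates. By (Z), the code curve through $\ell+1$ of the $f_z$ passes through every other one.

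If $\tau\ge1$, then $e\ge1$, and $(\tau+1)(d-2e)\ge\ell e+1$ gives
$$\kappa\le\frac{2\ell\tau}{\ell e+1}\le\frac{(\ell+1)\tau}{e+1}.$$
The last step is equivalent to $(\ell-1)(\ell e-1)\ge0$. So $N>\kappa n$, and Theorem 1 applies.

**The Johnson radius.** The bound in [LXYZ, Theorem 4.1] is larger than
$$\frac{4(1-\rho)\,\ell m s'D_Y^2}{\alpha-\rho}+\ell D_Y(e+1),$$
where $s'=\lceil2\sqrt\rho/\eta\rceil+2$ and their parameter $D_Y$ satisfies $D_Y\ge(s'+1)/\sqrt\rho-1\ge2/\eta+1/\sqrt\rho$.

Since $\alpha-\rho\le(1-\rho)\alpha$, our parameters satisfy
$$B\le(1-\rho)\Big(\frac1{\alpha-\sqrt\rho}+\frac1{\alpha+\sqrt\rho}\Big)\le\frac{(1-\rho)D_Y}{2}$$
and
$$s\le1+\frac{2\alpha^2}{\alpha^2-\rho}\le3+\frac{\sqrt\rho}{\eta}<s'+1.$$
Thus $12sB^2\le3(1-\rho)s'D_Y^2$ and $B\le D_Y$. The first bound of Theorem 3 is therefore smaller than theirs for every choice of parameters.

## References

[BCHKS] E. Ben-Sasson, D. Carmon, U. Haböck, S. Kopparty, S. Saraf. On proximity gaps for Reed–Solomon codes. ECCC TR25-169, 2025.

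[BCIKS] E. Ben-Sasson, D. Carmon, Y. Ishai, S. Kopparty, S. Saraf. Proximity gaps for Reed–Solomon codes. *J. ACM* 70, 2023.

[BP] E. Bombieri, J. Pila. The number of integral points on arcs and ovals. *Duke Math. J.* 59, 1989.

[BT] B. Beckermann, A. Townsend. On the singular values of matrices with displacement structure. *SIAM J. Matrix Anal. Appl.* 38, 2017.

[CWYZ] A. Chiesa, G. Weissenberg, E. Yogev, K. Z. Zheng. Affine combiners for Reed–Solomon proximity gaps. arXiv:2611.15128, 2026.

[DKT] Dao, Kominers, Thaler. Preprint, 2026. Cited as described in [LXYZ] and [CWYZ].

[GG] R. Goyal, V. Guruswami. Optimal proximity gaps for subspace-design codes and (random) Reed–Solomon codes. ECCC TR25-166, 2025.

[GS] V. Guruswami, M. Sudan. Improved decoding of Reed–Solomon and algebraic-geometry codes. *IEEE Trans. Inform. Theory* 45, 1999.

[Hab] U. Haböck. A note on mutual correlated agreement for Reed–Solomon codes. IACR ePrint 2025/2110.

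[HB] D. R. Heath-Brown. The density of rational points on curves and surfaces. *Ann. of Math.* 155, 2002.

[HKS] P. Harsha, M. Kumar, R. Saptharishi. Reed–Solomon codes at capacity: algorithmic list-decoding and proximity gaps. arXiv:2610.08610, 2026.

[Jer] F. G. Jeronimo. Algorithmic list decoding at capacity and optimal proximity gaps for Reed–Solomon codes. arXiv:2609.05870, 2026.

[LXYZ] S. Li, C. Xing, C. Yuan, R. Zhu. On proximity gaps for one-point algebraic geometric codes. arXiv:2610.39256, 2026.

[PS] A. Polishchuk, D. A. Spielman. Nearly-linear size holographic proofs. *STOC*, 1994.

[Sti] H. Stichtenoth. *Algebraic Function Fields and Codes*, 2nd ed. Springer, 2009.
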